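\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Bergman kernel asymptotics from the mean value property]
{Bergman kernel asymptotics for positive line bundles from the mean
value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic expansion of the Bergman kernel
of high powers of a smooth positive line bundle, with all derivatives
and in a fixed neighbourhood of the diagonal. The amplitude is the sum
of a geometric series. The local analysis consists of Taylor's formula,
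an integration by parts against a Gaussian, and the mean value property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a compact complex manifold of dimension $n$, and let $L$ be a
holomorphic line bundle on $X$ with a smooth hermitian metric of positive
curvature. In a holomorphic frame the metric is written $e^{-\phi}$, and
$\omega=\frac i2\partial\dbar\phi$ is a K\"ahler form. Sections of $L^k$
are given the scalar product
$(u,w)=\int u\bar w\,e^{-k\phi}\omega_n$, where $\omega_n=\omega^n/n!$.
If $(s_j)$ is an orthonormal basis of $H^0(X,L^k)$, the Bergman kernel is
$K_k(x,y)=\sum s_j(x)\overline{s_j(y)}$. With a frame fixed near $x$,
the holomorphic section $K_{k,x}=\overline{K_k(x,\cdot)}$ is
characterized by
\begin{equation}\label{eq:repr}
u(x)=(u,K_{k,x}),\qquad u\in H^0(X,L^k).
\end{equation}

Near the diagonal, $K_k$ has an expansion
\begin{equation}\label{eq:exp}
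K_k(x,y)\sim\Bigl(\frac k\pi\Bigr)^ne^{k\psi(x,\bar y)}
\Bigl(1+\frac{b_1(x,\bar y)}{k}+\frac{b_2(x,\bar y)}{k^2}+\cdots\Bigr),
\end{equation}
in which $\psi$ is an almost holomorphic extension of $\phi$. The leading
term on the diagonal goes back to Tian \cite{Tian}. Catlin \cite{Catlin}
and Zelditch \cite{Zelditch} derived the complete expansion from the
parametrix of Boutet de Monvel and Sj\"ostrand \cite{BS}, and Lu
\cite{Lu} computed the first coefficients. We are concerned with the form
of the result due to Berman, Berndtsson and Sj\"ostrand
\cite[Theorem 3.1]{BBS}. There \eqref{eq:exp} holds with all derivatives,
on a neighbourhood of the diagonal independent of $k$, and the $b_m$ are
given by a recursion. It is restated as Theorem \ref{thm:main} below.

The proof in \cite{BBS} uses a deformation of contours, Kuranishi's
change of variables and a calculus of negligible amplitudes, first for
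analytic and then for smooth metrics. Deleporte, Hitrik and Sj\"ostrand
\cite{DHS} and Hitrik and Stone \cite{HS} avoid the change of variables
by inverting a Fourier integral operator in the complex domain. Other
approaches rest on the heat kernel \cite{DLM}, on peak sections
\cite{LiuLu}, or on a symbolic calculus \cite{Hou}. Our aim is to prove
the full theorem without any of these tools, and without the method of
stationary phase.

The idea is as follows. Centre the coordinates $z$ at the very point $x$
where \eqref{eq:repr} is to hold, and put $h=1/k$. Up to a holomorphic
factor, $e^{k(\psi-\phi)}$ is a Gaussian $e^{-k|z|^2}$ times $e^{-R/h}$,
where $R=O(|z|^3)$. When we integrate against the Gaussian and a
holomorphic function, a factor $z_j$ may be replaced by
$h\,\partial/\partial\bar z_j$. Now \emph{every monomial of $R$ contains
some $z_j$}, so this replacement cancels all negative powers of $h$ in
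$e^{-R/h}$. The reproducing property thus becomes a linear equation
$TB=1$ for a power series $B$ in $\bar z$ and $h$. The operator $T-1$
raises the degree, so $B=\sum(1-T)^l1$. H\"ormander's estimate shows that
the resulting kernel is close to $K_k$ in $L^2$, and a single
interpolation inequality then gives all the pointwise estimates.

The closest earlier work is that of Hezari, Kelleher, Seto and Xu
\cite{HKSX}, who also expand the weight around a Gaussian. They obtain an
expansion in powers of $k^{-1/2}$, at distance $O(k^{-1/2})$ from the
diagonal, using shrinking cut-off functions and a combinatorial
construction of polynomials in two sets of variables. By keeping the
phase $\psi$ and reproducing only at the centre we need neither device,
and we get integer powers of $k$ and a fixed neighbourhood at once. The
plan of combining a local reproducing kernel with H\"ormander's estimate
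is taken from \cite{BBS}. The equation $TB=1$, evaluated at $\bar z=0$,
is in essence a recursion of Charles \cite{Charles}. Hezari and Xu
\cite{HX} deduce that recursion from the reproducing property proved in
\cite{BBS}, whereas we argue in the opposite direction. A geometric
series for the coefficients, derived from the Szeg\H o kernel, appears in
the appendix of \cite{AH}. The grading we use is familiar from
deformation quantization, see e.g.\ \cite{CLL}, and the passage to
derivatives by interpolation is standard, cf.\ \cite{HS}.

The proof of the expansion consists of Sections \ref{sub:gauss}--\ref{sub:ampl}
and \ref{sec:global}. The rest of Section \ref{sec:local} concerns the
coefficients. In particular we check there that they satisfy the
recursion of \cite{BBS}.

\section{The local kernel}\label{sec:local}

We work in a coordinate ball $U$ over which $L$ is trivialized. A smooth
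function on $U\times U$ is called \emph{flat} if it vanishes to infinite
order on the diagonal. A smooth function $f(x,\bar y)$ is \emph{almost
holomorphic} if $\dbar_xf$ and $\partial_yf$ are flat. Its Taylor series
in $y$ at $y=x$ is then
\begin{equation}\label{eq:polar}
\sum_\beta\dbar^\beta g(x)\,(\bar y-\bar x)^\beta/\beta!,
\qquad g(x)=f(x,\bar x),
\end{equation}
so $g$ determines $f$ up to a flat function. We shall use Borel's lemma
\cite[Theorem 1.2.6]{Ho}: any power series in $y-x$, $\bar y-\bar x$
with coefficients smooth in $x$ is the Taylor series at $y=x$ of a smooth
function of $(x,y)$. Applied to \eqref{eq:polar}, it gives almost
holomorphic extensions of smooth functions. We fix any such extension
$\psi$ of $\phi$.

Throughout, $k$ is large, $h=1/k$, and $x$ lies in a fixed ball
$V_0\Subset U$. Constants may depend on the order of an expansion or of
a derivative, but not on $k$, on $x$, or on the holomorphic functions
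involved.

\subsection{A Gaussian reproducing formula}\label{sub:gauss}

Let $0\le\chi\le1$ be a smooth radial function on $\C^n$, supported in
$\{|z|<r\}$ and equal to $1$ for $|z|\le r/2$. Given $v$ holomorphic near
$\{|z|\le r\}$, put
\[
I(f)=\Bigl(\frac k\pi\Bigr)^n\int\chi\,v\,f\,e^{-k|z|^2}d\lambda,
\qquad
[v]=\int_{|z|<r}|v|\,e^{-3k|z|^2/4}d\lambda,
\]
where $d\lambda$ is Lebesgue measure. Clearly
\begin{equation}\label{eq:trivial}
|I(f)|\le k^n[v]\sup_{|z|<r}|f|\,e^{-k|z|^2/4}.
\end{equation}
Since $\chi$ is radial, the mean value property gives
$I(1)=(1+O(e^{-\delta k}))v(0)$ for some $\delta>0$. By
\eqref{eq:trivial} it follows, with a smaller $\delta$, that
\begin{equation}\label{eq:mean}
|v(0)|\le Ck^n[v],\qquad I(1)=v(0)+O(e^{-\delta k})[v].
\end{equation}

Write $\dbar_j=\partial/\partial\bar z_j$. On polynomials in
$z,\bar z,h,h^{-1}$ define a linear map $W$ by
\[
W(h^mz^\alpha\bar z^\beta)=h^{m+|\alpha|}\,\dbar^\alpha\bar z^\beta .
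\]
In other words, $W$ replaces the factors $z_j$, one at a time, by
$h\dbar_j$. Hence $f-Wf$ is a finite sum of terms $z_jg-h\dbar_jg$, and
$W$ annihilates every such term.

\begin{lem}\label{lem:gauss}
If $f$ is a polynomial with $Wf=1$, then
$I(f)=v(0)+O(e^{-\delta k})[v]$. The estimate is uniform when the degrees
and the coefficients of $f$ are bounded.
\end{lem}

\begin{proof}
As $v$ is holomorphic, an integration by parts gives
\[
I(z_jg-h\dbar_jg)
=h\Bigl(\frac k\pi\Bigr)^n\int(\dbar_j\chi)\,v\,g\,e^{-k|z|^2}d\lambda .
\]
This is $O(e^{-\delta k})[v]$, because $|z|\ge r/2$ on the support of
$d\chi$. So $I(f)=I(1)+O(e^{-\delta k})[v]$, and \eqref{eq:mean} applies.
\end{proof}

\subsection{The phase}\label{sub:phase}

Write $y=x+A(x)z$, where the matrix $A(x)$ is smooth in $x$ and is chosen
so that the Levi form of $\phi$ at $z=0$ is $|z|^2$. Then
$\omega_n=\rho\,d\lambda(z)$, with $\rho=\det(\partial_j\dbar_l\phi)$ and
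$\rho(0)=1$. By \eqref{eq:polar}, the Taylor series of $\psi(x,\bar y)$
at $z=0$ consists of those terms in the series of $\phi(y)$ that are free
of $z$. Therefore
\begin{equation}\label{eq:phase}
\begin{aligned}
\phi(y)-\psi(x,\bar y)&=p(z)+|z|^2+R(z),\\
\phi(y)-\phi(x)&=2\Re p(z)+|z|^2+R'(z),
\end{aligned}
\end{equation}
where $p$ is a holomorphic polynomial of degree at most two with
$p(0)=0$, both $R$ and $R'$ are $O(|z|^3)$, and
\begin{equation}\label{eq:key}
\text{every monomial in the Taylor series of $R$ contains some $z_j$.}
\end{equation}
Fix $r$ once and for all, so small that $y\in U$ and
$|R|,|R'|\le|z|^2/8$ when $|z|\le r$. For such $z$, \eqref{eq:phase}
gives
\begin{equation}\label{eq:decay}
|e^{k\psi(x,\bar y)}|\le e^{k(\phi(x)+\phi(y))/2}\,e^{-k|z|^2/4}.
\end{equation}

Let $u$ be holomorphic on $U$, let $\|u\|$ be its norm in
$L^2(U,e^{-k\phi}\omega_n)$, and put $v=ue^{-kp}$. The second line of
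\eqref{eq:phase} gives
$|v|e^{-3k|z|^2/4}\le|u|e^{k(\phi(x)-\phi(y))/2}$. The Cauchy--Schwarz
inequality and \eqref{eq:mean} then yield
\begin{equation}\label{eq:norm}
[v]\le Ce^{k\phi(x)/2}\|u\|,\qquad
|u(x)|\le Ck^ne^{k\phi(x)/2}\|u\|.
\end{equation}

\subsection{The amplitude}\label{sub:ampl}

Give the monomial $h^mz^\alpha\bar z^\beta$, $m\in\Z$, the \emph{weight}
$2m+|\alpha|+|\beta|$. We consider formal series whose weights are
bounded below and which have finitely many terms of each weight. They
form a ring, and $W$ acts on it termwise since it preserves weights. In
formal expressions, $R$ and $\rho$ stand for their Taylor series. All
terms of $R/h$ have positive weight, so $\rho e^{-R/h}$ is such a series,
equal to $1$ plus terms of positive weight. Define
\[
Tq=W(\rho\,e^{-R/h}q),\qquad q\in\C[[\bar z,h]].
\]

\begin{lem}\label{lem:formal}
There is exactly one $B\in\C[[\bar z,h]]$ with $TB=1$, namely
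\begin{equation}\label{eq:B}
B=\sum_{l\ge0}(1-T)^l\,1 .
\end{equation}
Its coefficients are smooth functions of $x$, and its constant term is
$1$.
\end{lem}

\begin{proof}
By \eqref{eq:key}, every monomial $h^mz^\alpha\bar z^\beta$ of
$\rho e^{-R/h}q$ has $m+|\alpha|\ge0$. So $T$ maps $\C[[\bar z,h]]$ into
itself. Since $Wq=q$, the operator $1-T$ raises weights by at least one.
Hence $\sum(1-T)^l$ is well defined and inverts $T$. Each coefficient of
$B$ is a polynomial in finitely many Taylor coefficients of $R$ and
$\rho$, and these are smooth in $x$.
\end{proof}

Using Borel's lemma, choose any smooth function $b_m(x,\bar y)$ whose
Taylor series at $z=0$ is the coefficient of $h^m$ in $B$. That series
involves only $\bar z$, so $\partial_yb_m$ is flat. Put
\begin{equation}\label{eq:KN}
K_k^{(N)}(x,y)=\Bigl(\frac k\pi\Bigr)^ne^{k\psi(x,\bar y)}
\sum_{m=0}^Nb_m(x,\bar y)k^{-m}.
\end{equation}

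\begin{prop}\label{prop:local}
For every $N\ge0$ and every $u$ holomorphic on $U$,
\[
u(x)=\int\chi(z)\,u(y)\,K_k^{(N)}(x,y)\,e^{-k\phi(y)}\omega_n(y)
+O(k^{n-N-1})\,e^{k\phi(x)/2}\|u\|.
\]
\end{prop}

\begin{proof}
By \eqref{eq:phase} the integral equals $I(f)$, where $v=ue^{-kp}$ and
$f=\rho e^{-kR}\sum_{m\le N}b_mh^m$. Let $M=2N+2$, and let $f_0$ be the
sum of the terms of weight less than $M$ in $\rho e^{-R/h}B$. Since $W$
preserves weights and $TB=1$, we have $Wf_0=1$. By Lemma \ref{lem:gauss},
\eqref{eq:trivial} and \eqref{eq:norm}, it suffices to show that
\begin{equation}\label{eq:taylor}
|f-f_0|\le Ch^{N+1}e^{k|z|^2/4},\qquad|z|<r.
\end{equation}
Insert in $f$ the expansion
\[
e^{-kR}=\sum_{l<M}\frac{(-R/h)^l}{l!}
+O\bigl(h^{-M}|z|^{3M}e^{k|z|^2/8}\bigr),
\]
and replace each product $h^{m-l}\rho\,b_mR^l$ by the terms of weight
less than $M$ in its Taylor series, at a cost of
$O(h^{m-l}|z|^{M-2m+2l})$. The result is $f_0$, because indices $l\ge M$
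or $m>N$ only produce terms of weight at least $M$. Each of the finitely
many errors is $O(h^i|z|^je^{k|z|^2/8})$ with $j\ge0$ and $2i+j=M$, and
\[
h^i|z|^j=h^{N+1}(k|z|^2)^{j/2}\le Ch^{N+1}e^{k|z|^2/8}.
\]
This proves \eqref{eq:taylor}.
\end{proof}

\subsection{Computing $b_1$}

Theorem \ref{thm:main} will show that $b_1(x,\bar x)$ is independent of
the coordinates and the frame. We may therefore take normal ones, in
which $\phi=|z|^2+\phi_4+O(|z|^5)$ with $\phi_4$ homogeneous of degree
four. Put $\Delta=\sum\partial_j\dbar_j$, so that
$\rho=1+\Delta\phi_4+O(|z|^3)$ and $Wf=e^{h\Delta}f|_{z=0}$. The terms of
weight two in \eqref{eq:B}, evaluated at $\bar z=0$, give
\[
b_1(x,\bar x)=-\Delta^2\phi_4+\tfrac12\Delta^2\phi_4
=-\tfrac12\Delta\log\rho\,(0).
\]
This is half the scalar curvature, in the normalization of \cite{BBS}.

\subsection{Comparison with the recursion of \cite{BBS}}\label{sub:rec}

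The coefficients in \cite{BBS} are defined in terms of
\[
\theta=\int_0^1\psi_x(tx+(1-t)y,\zeta)\,dt,\qquad
\Delta_0=\frac{\det\psi_{x\zeta}(y,\zeta)}{\det\theta_\zeta}.
\]
For fixed $x$ one takes $(y,\theta)$ as independent variables in place of
$(y,\zeta)$, and requires that
\begin{equation}\label{eq:rec}
\sum_{l=0}^m\frac{(D_\theta\cdot D_y)^l}{l!}
\bigl(b_{m-l}(x,\zeta)\Delta_0\bigr)\Big|_{y=x}=
\begin{cases}1,&m=0,\\0,&m>0.\end{cases}
\end{equation}
We read this as an identity of Taylor series at $y=x$, $\zeta=\bar x$.
Since $\Delta_0=1$ for $y=x$, it determines the series of
$b_0,b_1,\dots$ in turn. The following formal computation shows that they
are the series found above.

\begin{prop}\label{prop:rec}
The solution $\tilde B=\sum h^mb_m$ of \eqref{eq:rec} equals $B$.
\end{prop}

\begin{proof}
A linear change of coordinates affects neither $\Delta_0$ nor
$D_\theta\cdot D_y$, so we may use $z$ and $\bar z$ as formal variables
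for $y$ and $\zeta$. Then $\Delta_0=\rho/J$ with
$J=\det(\dbar_l\theta_j)$, and $z\cdot\theta=p+|z|^2+R$. Moreover
$\theta=\ell(z)+\bar z+\sigma$, where $\ell$ is affine and $\sigma$ has
order at least two. Thus $z\cdot\sigma=R$.

Put $\Lambda(a)=W(Je^{-R/h}a)$, and let $C_{jl}$ be the cofactors of
$(\dbar_l\theta_j)$. We have $JD_{\theta_j}=\sum_lC_{jl}\dbar_l$,
$\sum_l\dbar_lC_{jl}=0$ and $D_{\theta_j}(|z|^2+R)=z_j$. Hence, for any
series $g$,
\[
Je^{-R/h}(z_jg-hD_{\theta_j}g)
=\sum_l(z_l-h\dbar_l)\bigl(C_{jl}e^{-R/h}g\bigr).
\]
The right hand side is annihilated by $W$, so
\begin{equation}\label{eq:ibp}
\Lambda(z_jg-hD_{\theta_j}g)=0.
\end{equation}
Expand $\tilde B\Delta_0=\sum z^\alpha a_\alpha(\theta,h)$. The recursion
\eqref{eq:rec} says that $\sum h^{|\alpha|}D_\theta^\alpha a_\alpha=1$.
By \eqref{eq:ibp}, therefore,
$T\tilde B=\Lambda(\tilde B\Delta_0)=\Lambda(1)$.

To compute $\Lambda(1)$, replace $\sigma$ by $t\sigma$ and $R$ by $tR$,
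which preserves \eqref{eq:ibp}. Then
$dJ/dt=\sum C_{jl}\dbar_l\sigma_j=J\sum D_{\theta_j}\sigma_j$, and so
\[
\frac d{dt}\Lambda(1)
=-\frac1h\sum_j\Lambda(z_j\sigma_j-hD_{\theta_j}\sigma_j)=0.
\]
At $t=0$ we have $\Lambda(1)=W1=1$. Thus $T\tilde B=1$, and
$\tilde B=B$ by Lemma \ref{lem:formal}.
\end{proof}

\subsection{Twisting with a vector bundle}

For sections of $L^k\otimes E$, where $E$ is a holomorphic vector bundle
with metric matrix $G$, the density $\rho$ is replaced by the matrix
$\rho G$. One takes $q$ matrix valued, defines
$Tq=W(q\,\rho\,G\,e^{-R/h})G(x)^{-1}$, and solves $TB=G(x)^{-1}$ by the
same geometric series. The estimates of this section and the next are
unchanged, and the leading coefficient becomes $G(x)^{-1}$ on the
diagonal. A volume form other than $\omega_n$ corresponds to a metric on
the trivial line bundle.

\section{The global Bergman kernel}\label{sec:global}

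We now compare $K_k^{(N)}$ with $K_k$. Let $P_k$ be the orthogonal
projection onto $H^0(X,L^k)$. The global input is the $L^2$ estimate of
H\"ormander and Kodaira \cite[Ch.~VIII, \S6]{Demailly}: if a hermitian
holomorphic line bundle on a compact K\"ahler manifold $(X,\omega)$ has
curvature at least $\omega$, then each $\dbar$-closed $(n,1)$-form $g$
with values in it equals $\dbar w$ for some $w$ with $\|w\|\le C\|g\|$,
where $C$ does not depend on the bundle. For large $k$ this applies to
$L^k\otimes K_X^{-1}$. Since $f-P_kf$ is the solution of
$\dbar w=\dbar f$ of least norm, we get
\begin{equation}\label{eq:horm}
\|f-P_kf\|\le C\|\dbar f\|
\end{equation}
for all smooth sections $f$ of $L^k$.

\begin{thm}\label{thm:main}
Let $L$ be a smooth positive line bundle over the compact manifold $X$,
and define $K_k^{(N)}$ by \eqref{eq:KN}. Every point of $X$ has a
neighbourhood $V$ such that, for all $N,m\ge0$ and every derivative
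$D^\alpha$ in $x$ and $y$ of order at most $m$,
\begin{equation}\label{eq:main}
D^\alpha\bigl(K_k-K_k^{(N)}\bigr)(x,y)
=O(k^{m+n-N-1})\,e^{k(\phi(x)+\phi(y))/2}
\end{equation}
uniformly on $V\times V$. The coefficients $b_j$ are almost holomorphic,
one may take $b_0=1$, and up to flat functions they are determined by the
recursion \eqref{eq:rec}.
\end{thm}

\begin{proof}
Choose balls $V\Subset V_1\Subset V_0$ around the given point, with $V_1$
so small that $|z|\le r/2$ whenever $x,y\in V_1$.

We first estimate the difference in $L^2$. Let
$f_x=\chi\,\overline{K_k^{(N)}(x,\cdot)}$, a smooth section of $L^k$. By
\eqref{eq:repr} and Proposition \ref{prop:local},
\[
|(u,K_{k,x}-f_x)|\le Ck^{n-N-1}e^{k\phi(x)/2}\|u\|,
\qquad u\in H^0(X,L^k).
\]
For $u=K_{k,x}-P_kf_x$ the left hand side is $\|u\|^2$, so
$\|K_{k,x}-P_kf_x\|\le Ck^{n-N-1}e^{k\phi(x)/2}$. Next, $\dbar\chi$,
$\partial_y\psi$ and $\partial_yb_j$ vanish to infinite order at $z=0$.
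Hence $|\dbar f_x|\le C_lk^{n+1}|z|^l|e^{k\psi}|$ for every $l$, and
\eqref{eq:decay} gives
$\|\dbar f_x\|\le C_lk^{n+1-l/2}e^{k\phi(x)/2}$. Taking $l$ large and
using \eqref{eq:horm}, we obtain
\[
\|K_{k,x}-f_x\|\le Ck^{n-N-1}e^{k\phi(x)/2}.
\]
In particular the function
\[
F_N=e^{-k(\phi(x)+\phi(y))/2}\bigl(K_k-K_k^{(N)}\bigr)
\]
has norm $O(k^{n-N-1})$ in $L^2(V_1\times V_1)$.

To pass to derivatives, only crude bounds are needed. Applying
\eqref{eq:norm} to $u=K_{k,x}$ at the point $x$ gives
$\|K_{k,x}\|\le Ck^ne^{k\phi(x)/2}$, and hence
$|K_k|\le Ck^{2n}e^{k(\phi(x)+\phi(y))/2}$ on $V_0\times V_0$. The kernel
$K_k$ is holomorphic in $(x,\bar y)$, and $k\phi$ has bounded oscillation
on polydiscs of radius $1/k$. By Cauchy's inequalities, each derivative
therefore costs a factor $k$ in this bound. The same is true for the
terms of $K_k^{(N)}$, by \eqref{eq:decay}. Thus
$\|F_N\|_{C^l(V_1\times V_1)}=O(k^{2n+l})$, with an exponent independent
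of $N$.

Let $\eta\in C_c^\infty(V_1\times V_1)$ equal $1$ on $V\times V$, and put
$s=m+2n+1$. Sobolev's inequality in $\mathbb R^{4n}$, followed by the
Cauchy--Schwarz inequality for the Fourier transform, gives for every
$N'$
\[
\|\eta F_{N'}\|_{C^m}^2\le C\|\eta F_{N'}\|_{H^s}^2
\le C\|\eta F_{N'}\|_{L^2}\|\eta F_{N'}\|_{H^{2s}}
\le Ck^{3n+2s-N'-1}.
\]
Choose $N'>N$ so large that this makes
$\|\eta F_{N'}\|_{C^m}=O(k^{n-N-1})$. The difference $F_N-F_{N'}$
consists of the explicit terms with $N<j\le N'$, and by \eqref{eq:decay}
its $C^m$ norm is $O(k^{m+n-N-1})$. So
$\|F_N\|_{C^m(V\times V)}=O(k^{m+n-N-1})$ for all $N$ and $m$, and
\eqref{eq:main} follows from Leibniz' rule.

Finally we turn to the coefficients. We know that $\partial_yb_j$ is
flat. The function $\dbar_x(e^{-k\psi}K_k)=-k(\dbar_x\psi)e^{-k\psi}K_k$
is flat too. So for any derivative $D^\alpha$ of order $m$,
\eqref{eq:main} shows that on the diagonal
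\[
\sum_{j\le N}k^{-j}D^\alpha\dbar_xb_j=O(k^{m-N}).
\]
As $N$ is arbitrary, $\dbar_xb_j$ is flat, and $b_j$ is almost
holomorphic. Since $b_0=1$ on the diagonal, $b_0-1$ is flat, and the
constant $1$ is an admissible choice of $b_0$. The last assertion is
Proposition \ref{prop:rec}.
\end{proof}

\begin{rem}
Positivity of $L$ outside $U$ entered only through \eqref{eq:horm}, and
that estimate was applied only to sections supported in $U$. Suppose that
the metric is merely positively curved on $U$, and that the scalar
product is defined by a volume form on $X$ equal to $\omega_n$ on $U$.
The proof then gives \eqref{eq:main} near each point of $U$, provided
that \eqref{eq:horm} holds for such sections, even with $C$ replaced by a
fixed power of $k$. This includes the local statement in
\cite[Remark 3.2]{BBS}.
\end{rem}

\end{document}
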